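\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bk}{\mathbf{k}}
\allowdisplaybreaks

\begin{document}

\title{The span of multiple zeta values with even arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the multiple zeta values with even arguments span all multiple zeta values of even weight at most $14$. From weight $16$ on, the dimension of their span is smaller than Zagier's number, and it is asymptotically smaller by an exponential factor. In any fixed even depth at least four, they span the motivic multiple zeta values modulo $\zeta(2)$ up to a defect of lower order. We determine the order of this defect by means of odd period polynomials of cusp forms.
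\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $k_1,\ldots,k_n$ be positive integers with $k_1>1$. The multiple zeta value with these arguments is the real number
$$\zeta(k_1,\ldots,k_n)=\sum_{m_1>\cdots>m_n\geqslant 1}\frac{1}{m_1^{k_1}\cdots m_n^{k_n}}.$$
Its depth is $n$ and its weight is $k_1+\cdots+k_n$. Let $\cZ_w$ be the $\Q$-span of the values of weight $w$, and put
$$\sum_{w\geqslant 0}d_wq^w=\frac{1}{1-q^2-q^3},$$
with $d_w=0$ for $w<0$. The numbers $d_w$ grow like $(1.3247\ldots)^w$. D. Zagier conjectured that $\dim\cZ_w=d_w$, and the inequality $\dim\cZ_w\leqslant d_w$ was proved in \cite{Deligne-Goncharov,Terasoma}.

Values with even arguments have mostly been studied through sum formulas. Euler's theorem $\zeta(2k)\in\Q\pi^{2k}$ was followed by evaluations of
\begin{equation}\label{Eq:Sum}
\sum_{k_1+\cdots+k_n=k}F(k_1,\ldots,k_n)\zeta(2k_1,\ldots,2k_n).
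\end{equation}
The case $F=1$ is treated in \cite{Gangl-Kaneko-Zagier} for $n=2$, and by M. E. Hoffman \cite{Hoffman2017} for all $n$. For an arbitrary symmetric polynomial $F$, Z. Li and C. Qin \cite{Li-Qin} established a formula of the shape predicted by L. Guo, P. Lei and J. Zhao \cite{Guo-Lei-Zhao}. All these sums lie on the line $\Q\pi^{2k}$. The individual terms of \eqref{Eq:Sum} carry more information, as Euler's identity $\zeta(4,2)=\zeta(3)^2-\frac43\zeta(6)$ shows. For even $w$, let $\cZ_w^{\mathrm{ev}}$ be the span of all values of weight $w$ with even arguments.

\begin{ques}\label{Ques}
How large is $\cZ_w^{\mathrm{ev}}$? In particular, is it all of $\cZ_w$?
\end{ques}

There are reasons to expect equality. The space has $2^{w/2-1}$ generators, exponentially more than $d_w$. T. Machide \cite{Machide} showed that the values $\zeta(2a,2b)$ span the double zeta values of even weight modulo products of Riemann zeta values. Other strong restrictions on the arguments lose nothing. By F. Brown's theorem \cite{Brown2012} the arguments $2$ and $3$ suffice, and the argument $1$ can be removed even over $\mathbb{Z}$ \cite{HMSW}.

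We show that equality holds for a while and then fails. Lower bounds for dimensions have to be stated for motivic multiple zeta values. So let $\cE_w\subset\cH_w$ be the motivic counterparts of $\cZ_w^{\mathrm{ev}}\subset\cZ_w$, for which $\dim\cH_w=d_w$ by \cite{Brown2012}. For even $w$ we prove the following.

\begin{itemize}
\item[(A)] We have $\cE_w=\cH_w$ if and only if $w\leqslant14$. In particular, every real multiple zeta value of even weight at most $14$ is a rational linear combination of values with even arguments (Theorem \ref{Thm:Small}).
\item[(B)] We have $\dim\cZ_w^{\mathrm{ev}}\leqslant\dim\cE_w\leqslant\min\{d_w-d_{w-13},\,c_w\}$, where
\begin{equation}\label{Eq:cw}
\sum_{w\geqslant0}c_wq^w=\frac{(1-q^2)(1+q^{12})}{(1-q^2)^2(1+q^{12})-q^6}.
\end{equation}
Moreover $1.13^w\ll\dim\cE_w\ll1.321^w$, so that $\cE_w$ is an exponentially small part of $\cH_w$ (Theorems \ref{Thm:Odd}, \ref{Thm:Upper} and \ref{Thm:Lower}).
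\item[(C)] Fix an even $r\geqslant4$ and work modulo $\zeta(2)$. The motivic values of depth at most $r$ span a space of dimension $\asymp w^{r-1}$. The part of it spanned by values with even arguments of depth at most $r+1$ has codimension $\asymp w^{r-2}$ (Theorem \ref{Thm:Depth}).
\end{itemize}

We also show that the number of odd arguments needed to span $\cH_w$ grows linearly with $w$. The upper bounds in (B) are unconditional statements about real numbers. The inequality $\cZ_w^{\mathrm{ev}}\neq\cZ_w$ for $w\geqslant16$ follows from them if Zagier's conjecture holds. We do not determine the exact dimension of $\cE_w$ for $w\geqslant16$.

The upper bounds come from derivations of the algebra of motivic multiple zeta values which kill every value with even arguments. They are built from two elements of the motivic Lie algebra, of weights $13$ and $12$. These correspond to the odd and the even period polynomial of the cusp form $\Delta$. The spanning results come from a motivic form of M. Hirose's explicit parity formula \cite{Hirose}.

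Section \ref{Sec:Lie} collects what we need about the motivic Lie algebra. The upper bounds are proved in Section \ref{Sec:Upper} and the lower bound in Section \ref{Sec:Lower}. Section \ref{Sec:Small} contains the parity formula and the proof of (A), and Section \ref{Sec:Depth} contains the proof of (C).

\section{The motivic Lie algebra}\label{Sec:Lie}

Let $R=\Q\langle x,y\rangle$. The weight of a word is its length, and its depth is the number of letters $y$ in it. An element has depth at least $r$ if all its words do. Put $z_k=x^{k-1}y$ and $z_{\bk}=z_{k_1}\cdots z_{k_n}$ for $\bk=(k_1,\ldots,k_n)$. We write $(f\mid\omega)$ for the coefficient of a word $\omega$ in $f$, and set
\begin{align*}
f[k_0,\ldots,k_r]&=(f\mid x^{k_0-1}yx^{k_1-1}\cdots yx^{k_r-1}),\\
f^{(r)}(t_0,\ldots,t_r)&=\sum f[k_0,\ldots,k_r]\,t_0^{k_0-1}\cdots t_r^{k_r-1}.
\end{align*}
For $\psi\in R$, let $D_\psi$ be the derivation with $D_\psi x=0$ and $D_\psi y=[y,\psi]$. Define
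$$\psi\circ f=\psi f+D_\psi f,\qquad\{\phi,\psi\}=\phi\circ\psi-\psi\circ\phi.$$
The latter is the Ihara bracket. Both $\psi\mapsto D_\psi$ and $\psi\mapsto\psi\circ(-)$ are representations for it.

Let $\cH=\bigoplus\cH_w$ be the algebra of motivic multiple zeta values. \emph{From now on $\zeta$ denotes the motivic value.} The period map sends $\cH_w$ onto $\cZ_w$ and $\cE_w$ onto $\cZ_w^{\mathrm{ev}}$. We extend $z_{\bk}\mapsto\zeta(\bk)$ to the shuffle homomorphism $\zeta:R\to\cH$ with $\zeta(x)=\zeta(y)=0$. We put $\Phi=\sum_\omega\zeta(\omega)\omega$ and $\cA=\cH/\zeta(2)\cH$. We use the following known facts. Our words are the reverses of those in \cite{Brown2012,Brown2021}.

\begin{itemize}
\item[(F1)] The motivic Lie algebra $\fg$ is a graded space of Lie polynomials in $x,y$. Under the Ihara bracket it is free on elements $\sigma_3,\sigma_5,\ldots$, where $\sigma_n$ has weight $n$ and $\sigma_n^{(1)}=(t_0-t_1)^{n-1}$ \cite{Brown2012}. Let $U$ be its enveloping algebra.

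\item[(F2)] The Lie algebra $\fg$ acts on $\cH$ from the right by derivations, and $\Phi\cdot u=u\circ\Phi$ for $u\in U$. Let $\langle\xi,u\rangle$ be the weight zero part of $\xi\cdot u$, so that $\langle\zeta(\omega),u\rangle=(u\circ1\mid\omega)$. This pairing identifies $\cA$ with the graded dual of $U$. As a graded $U$-module, $\cH$ is isomorphic to $\cA\otimes\Q[\zeta(2)]$, with trivial action on the second factor. See \cite{Brown2012} and \cite[\S\S2--3]{Brown2021}.

\item[(F3)] The convergent values satisfy the harmonic product formula \cite{Souderes}. In particular $\cE=\bigoplus\cE_w$ is an algebra.

\item[(F4)] Modulo $\zeta(2)$, the series $\Phi(x,-y)$ is a point of Drinfeld's group $GRT_1$ \cite[\S5]{Drinfeld}, \cite[\S1]{Brown2021}. Hence over $\cA$, with $\Psi=\Phi(x,x-y)$,
\begin{equation}\label{Eq:Special}
\Phi^{-1}y\Phi+\Psi^{-1}(x-y)\Psi=x.
\end{equation}

\item[(F5)] Ihara's element $\epsilon=\{\sigma_3,\sigma_9\}-3\{\sigma_5,\sigma_7\}$ has depth at least $4$. By \cite[\S8]{Brown2021}, $\epsilon^{(4)}$ is a nonzero multiple of
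\begin{equation}\label{Eq:Exceptional}
\sum\Big(f_1(t_4-t_3,t_2-t_1)+(t_0-t_1)f_0(t_2-t_3,t_4-t_3)\Big).
\end{equation}
The sum is over the five cyclic permutations of $t_0,\ldots,t_4$, and
$$f_0(X,Y)=XY(X+Y)(X^2-Y^2)^2,\qquad f_1=(X-Y)f_0.$$
\end{itemize}

Write $P(V)$ for the Hilbert series of a graded space $V$, and put $\mathbb{O}=q^3/(1-q^2)$. Then $P(U)=1/(1-\mathbb{O})$. By (F2), for any graded right ideal $J$ of $U$,
\begin{equation}\label{Eq:Annihilator}
P(\{\xi\in\cH\mid\xi\cdot J=0\})=\frac{P(U/J)}{1-q^2}.
\end{equation}

If $\psi_i\in\fg$ has depth at least $r_i$, then $\psi_1\cdots\psi_m\in U$ pairs to zero with all values of depth less than $r_1+\cdots+r_m$. If $f$ has depth at least $r-1$, the definition of $\circ$ gives
\begin{align}
(\sigma_n\circ f)^{(r)}={}&\sum_{i=0}^{r-1}(t_i-t_{i+1})^{n-1}f^{(r-1)}(\ldots,\widehat{t_i},\ldots)\nonumber\\
&-\sum_{i=0}^{r-2}(t_i-t_{i+1})^{n-1}f^{(r-1)}(\ldots,\widehat{t_{i+1}},\ldots).\label{Eq:Action-Poly}
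\end{align}
Put $\beta_n(k)=(-1)^{k-1}\binom{n-1}{k-1}$. Taking coefficients, we obtain modulo values of depth at most $r-2$
\begin{align}
\zeta(k_1,\ldots,k_r)\cdot\sigma_n\equiv{}&\delta_{k_r,n}\,\zeta(k_1,\ldots,k_{r-1})\nonumber\\
&+\sum_{i=1}^{r-1}\big(\beta_n(k_i)-\beta_n(k_{i+1})\big)\zeta(\ldots,k_i+k_{i+1}-n,\ldots).\label{Eq:Action}
\end{align}
Here $k_i+k_{i+1}-n$ replaces the pair $k_i,k_{i+1}$, and the term is omitted if this number is not positive.

Let $\partial$ be the derivation of $\Q\langle z_1,z_2,\ldots\rangle$ with $\partial z_k=kz_{k+1}$. The shuffle product of $z_{\bk}x^a$ and $x$ is $(a+1)z_{\bk}x^{a+1}+(\partial z_{\bk})x^a$. Hence
\begin{equation}\label{Eq:Shift}
\zeta(z_{\bk}x^a)=\frac{(-1)^a}{a!}\zeta(\partial^az_{\bk}).
\end{equation}

Now let $\psi\in\fg$ be homogeneous of weight $w$. Pairing \eqref{Eq:Special} with $\psi$ gives
\begin{equation}\label{Eq:Special-Lie}
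[y,\psi]+[x-y,\chi]=0,\qquad\chi=\psi(x,x-y).
\end{equation}
So the element
$$H=x\chi+y(\psi-\chi)=\chi x+(\psi-\chi)y$$
has coefficients which are invariant under rotation of words. Put $h(\bk)=(H\mid z_{\bk})$. From $(\psi\mid\omega)=(H\mid\omega y)+(H\mid\omega x)$ we get, for $n\geqslant1$,
\begin{equation}\label{Eq:psi-h}
\psi[k_0,\ldots,k_n]=h(k_0,\ldots,k_n)+h(k_n+k_0,k_1,\ldots,k_{n-1}).
\end{equation}

\begin{lem}\label{Lem:Cyclic}
Let $K$ be either $\{2,4,6,\ldots\}$ or $\{2,3,4,\ldots\}$. Let $n\geqslant1$, and assume that $\psi[\,\cdot\,]$ vanishes on $K^m$ for all $m\leqslant n$. Then the following hold on $K^{n+1}$.
\begin{itemize}
\item[(1)] We have $\psi[\,\cdot\,]=h$. In particular, $\psi[\,\cdot\,]$ is cyclically invariant.
\item[(2)] For each $k\in K$, the sum $\sum_{\bk\in K^n}\psi[\bk,k]z_{\bk}$ is a Lie polynomial in the letters $z_j$.
\item[(3)] We have $\psi[k_0,\ldots,k_n]=0$ if $n\not\equiv w\pmod 2$. The same is true if $n\geqslant2$ and at least $n$ of the entries are equal.
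\end{itemize}
\end{lem}

\begin{proof}
A Lie polynomial of weight greater than one contains no power of $x$, so $h$ vanishes on $K^1$. The set $K$ is closed under addition. Hence \eqref{Eq:psi-h} shows that if $h$ vanishes on $K^m$, then $\psi[\,\cdot\,]=h$ on $K^{m+1}$. This gives (1) by induction.

Let $\omega,\omega'$ be nonempty words in the $z_j$, $j\in K$, of total length $n$. The map $\partial$ is also a derivation of the harmonic product $\ast$, because $\partial z_{j+l}=jz_{(j+1)+l}+lz_{j+(l+1)}$. By \eqref{Eq:Shift} and (F3), the value $\zeta((\omega\ast\omega')x^{k-1})$ is a combination of products of values of positive weight. So it pairs to zero with $\psi$. Now $\omega\ast\omega'$ is the shuffle of $\omega$ and $\omega'$ in the letters $z_j$, plus shorter words with indices in $K$. The shorter words contribute nothing by assumption. Thus the sum in (2) is orthogonal to all proper shuffles, and it is a Lie polynomial \cite[Theorem 3.1]{Reutenauer}.

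Reversal multiplies a Lie polynomial of degree $m$ by $(-1)^{m-1}$. Hence $\psi[k_n,\ldots,k_0]=(-1)^{w-1}\psi[k_0,\ldots,k_n]$. On the other hand, (1) and (2) give
$$\psi[k_n,\ldots,k_0]=\psi[k_{n-1},\ldots,k_0,k_n]=(-1)^{n-1}\psi[k_0,\ldots,k_n].$$
This proves the first part of (3). For the second part, rotate until the first $n$ entries are equal, and note that $z_j^n$ occurs in no Lie polynomial.
\end{proof}

\section{Upper bounds for the dimension}\label{Sec:Upper}

We first look at the effect of the operation $\circ$ on the parities of the arguments.

\begin{lem}\label{Lem:Insert}
Let $p=x^{l_0-1}y\cdots yx^{l_m-1}$ be a word of odd weight, with $m\geqslant1$ and with not all $l_j$ even. Let $\omega$ be a word, and suppose that $z_{\bk'}$ occurs in $p\circ\omega$. Then $\omega=z_{\bk}$ for a possibly empty index $\bk$ with fewer odd entries than $\bk'$.
\end{lem}

\begin{proof}
If $\omega$ ends in $x$, so does every word of $p\circ\omega$. Hence $\omega=z_{\bk}$. The words of $p\circ z_{\bk}$ arise by inserting $p$ at the end of $z_{\bk}$, or at one of the two ends of a block $x^{k_i-1}$. In the first case we append entries with odd sum, so at least one of them is odd. In the other cases, $k_i$ is replaced by
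$$(l_0,\ldots,l_{m-1},l_m+k_i-1)\quad\text{or}\quad(l_0+k_i-1,l_1,\ldots,l_m).$$
Since $l_0+\cdots+l_m$ is even, at least two of the $l_j$ are odd. So at least two new entries are odd if $k_i$ is odd, and at least one is odd if $k_i$ is even.
\end{proof}

Let $\fk$ be the span of the homogeneous elements $\psi\in\fg$ of odd weight such that $\psi[\bk]=0$ whenever all entries of $\bk$ are even. Let $\cH^{(m)}$ be the span of the $\zeta(z_{\bk})$ for which $\bk$ has at most $m$ odd entries. Thus $\cH^{(0)}=\cE$ and $\cH^{(-1)}=0$. By (F2) we have $\zeta(\omega')\cdot\psi=\sum_\omega(\psi\circ\omega\mid\omega')\zeta(\omega)$. Therefore Lemma \ref{Lem:Insert} yields
\begin{equation}\label{Eq:Kill}
\cH^{(m)}\cdot\fk\subset\cH^{(m-1)},\qquad\text{and in particular}\quad\cE\cdot\fk=0.
\end{equation}

\begin{lem}\label{Lem:nu}
The space $\fk$ contains a nonzero element $\nu$ of weight $13$.
\end{lem}

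\begin{proof}
By (F1), the elements $\{\sigma_3,\{\sigma_3,\sigma_7\}\}$ and $\{\sigma_5,\{\sigma_5,\sigma_3\}\}$ are linearly independent. So they have a nonzero linear combination $\nu$ with $\nu[2,2,4,6]=0$. It has depth at least $3$.

We apply Lemma \ref{Lem:Cyclic} with $K=\{2,4,\ldots\}$ and $n=3,4,\ldots$ in turn. Only tuples with sum $14$ matter. For $n=3$ these are the permutations of $(2,2,2,8)$, $(2,4,4,4)$ and $(2,2,4,6)$. The first two types give zero by (3). For the third type, rotate the entry $6$ to the last place. A Lie polynomial of degree two in $z_2$ and degree one in $z_4$ is a multiple of $[z_2,[z_2,z_4]]$. So by (2) all these coefficients are multiples of $\nu[2,2,4,6]=0$.

The cases $n=4$ and $n=6$ follow from the parity statement in (3). For $n=5$ there are only the permutations of $(2,2,2,2,2,4)$, and (3) applies again. For $n\geqslant7$ there are no tuples.
\end{proof}

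By \eqref{Eq:Kill}, the right ideal $J=\nu^{m+1}U$ kills $\cH^{(m)}$. Since $U$ has no zero divisors, $P(U/J)=(1-q^{13(m+1)})/(1-\mathbb{O})$. As $(1-q^2)(1-\mathbb{O})=1-q^2-q^3$, formula \eqref{Eq:Annihilator} gives our first bound.

\begin{thm}\label{Thm:Odd}
For all $w,m\geqslant0$, the real or motivic multiple zeta values of weight $w$ with at most $m$ odd arguments span a space of dimension at most
$$d_w-d_{w-13(m+1)}.$$
In particular, $\dim\cZ_w^{\mathrm{ev}}\leqslant\dim\cE_w<d_w$ for every even $w\geqslant16$.
\end{thm}

Note that $d_j>0$ for $j\geqslant2$. So for $w\geqslant2$, any set of values spanning $\cH_w$ contains a value with at least $\lfloor(w-2)/13\rfloor$ odd arguments. By Brown's theorem, $\lfloor w/3\rfloor$ odd arguments are enough.

To lower the rate of growth we need many more elements of $\fk$. Let $(y^2)$ be the two-sided ideal of $R$ generated by $y^2$. It is stable under every $D_\psi$, since $D_\psi(y^2)=[y^2,\psi]$. Hence
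$$\fs=\{\psi\in\fg\mid[y,\psi]\in(y^2)\}$$
is the kernel of an action of $\fg$ on $R/(y^2)$, and so it is a graded ideal of $\fg$. By the next lemma, it is an analogue, without passage to the depth-graded algebra, of the sparse polynomials of \cite{Brown2021}.

\begin{lem}\label{Lem:Sparse}
A homogeneous element $\psi\in\fg$ belongs to $\fs$ if and only if $\psi[\bk]=0$ whenever all entries of $\bk$ are at least $2$. Moreover, $\epsilon\in\fs$.
\end{lem}

\begin{proof}
The condition says that $(\psi\mid\omega)=0$ for each word $\omega\notin(y^2)$ which begins and ends with $x$. For such a word, $y\omega\notin(y^2)$ and $([y,\psi]\mid y\omega)=(\psi\mid\omega)$. So the condition is necessary.

Conversely, assume the condition. By Lemma \ref{Lem:Cyclic} and its proof, $h(\bk)=0$ whenever all entries of $\bk$ are at least $2$. If $\omega\notin(y^2)$ is a word containing $y$, then $x\omega$ is a rotation of such a word $z_{\bk}$. Hence $(\chi\mid\omega)=(H\mid x\omega)=0$. So $\chi\in(y^2)$, and \eqref{Eq:Special-Lie} gives $\psi\in\fs$.

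We check the condition for $\epsilon$. Tuples of length at most $4$ give zero, because $\epsilon$ has depth at least $4$. Tuples of length $5$ give zero, because no monomial of \eqref{Eq:Exceptional} involves all five variables. Tuples of length $6$ then give zero by Lemma \ref{Lem:Cyclic}(3). Longer tuples with sum $13$ do not exist.
\end{proof}

Let $\fn\subset\fs$ be the ideal of $\fg$ generated by $\epsilon$. A superscript $\mathrm{odd}$ or $\mathrm{even}$ will denote the part of odd or even weight. Lemma \ref{Lem:Sparse} gives $\fn^{\mathrm{odd}}\subset\fk$, so the right ideal $\fn^{\mathrm{odd}}U$ kills $\cE$.

\begin{lem}\label{Lem:Series}
The even part of $P(U/\fn^{\mathrm{odd}}U)$ is $(1+q^{12})/(1+q^{12}-\mathbb{O}^2)$.
\end{lem}

\begin{proof}
The algebra $U(\fg/\fn)$ has the single relation $\epsilon=0$, whose leading word $\sigma_9\sigma_3$ does not overlap itself. So the words avoiding $\sigma_9\sigma_3$ form a basis, and
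$$G:=P(U(\fg/\fn))=\frac{1}{1-\mathbb{O}+q^{12}}.$$
By the Shirshov--Witt theorem \cite[Chapter 2]{Reutenauer}, $\fn$ is free on a graded space $V$. From $P(U)=P(U(\fn))G$ we get $1-P(V)=(1-\mathbb{O})G$, that is, $P(V)=q^{12}G$.

Let $\fp$ be the Lie subalgebra generated by $\fn^{\mathrm{odd}}$. Then $\fp U=\fn^{\mathrm{odd}}U$. Since $\fn^{\mathrm{even}}$ normalizes $\fp$, it is the ideal of $\fn$ generated by $\fn^{\mathrm{odd}}$, or equivalently by $V^{\mathrm{odd}}$. Hence $\fn/\fp$ is free on $V^{\mathrm{even}}$. The Poincar\'e--Birkhoff--Witt theorem now gives
$$P(U/\fp U)=P(U(\fg/\fn))\,P(U(\fn/\fp))=\frac{G}{1-q^{12}G^{\mathrm{even}}}.$$
The even part of this is $G^{\mathrm{even}}/(1-q^{12}G^{\mathrm{even}})$. It remains to substitute
$$G^{\mathrm{even}}=\frac{1+q^{12}}{(1+q^{12})^2-\mathbb{O}^2}.\qedhere$$
\end{proof}

Dividing by $1-q^2$ as in \eqref{Eq:Annihilator}, we arrive at the series \eqref{Eq:cw}. Its coefficients are nonnegative, so its radius of convergence is its least positive pole. This pole solves $(1-q^2)^2=q^6/(1+q^{12})$. On $(0,1)$ the left side decreases and the right side increases, and the left side is still the larger one at $q=0.7571>1/1.321$. We have proved the following.

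\begin{thm}\label{Thm:Upper}
For every even $w$ we have $\dim\cZ_w^{\mathrm{ev}}\leqslant\dim\cE_w\leqslant c_w$, where $c_w$ is defined by \eqref{Eq:cw}. Moreover $c_w=O(1.321^w)$, so that $c_w/d_w$ tends to zero exponentially.
\end{thm}

Machide's result on double zeta values does not extend to all depths, even if arbitrary products are allowed.

\begin{cor}
For even $w\geqslant28$, the space $\cH_w$ is not spanned by $\cE_w$ and the products of motivic multiple zeta values of lower weight.
\end{cor}

\begin{proof}
In a free Lie algebra only proportional elements commute. So the element $\psi=\{\nu,\{\sigma_{w-25},\epsilon\}\}$ is nonzero. The linear form $\langle\,\cdot\,,\psi\rangle$ vanishes on products because $\psi\in\fg$. It vanishes on $\cE_w$ because $\psi\in\fk U$.
\end{proof}

\begin{exam}
Multiply the two triple brackets in the proof of Lemma \ref{Lem:nu} on the right by $\sigma_3$, and pair them with $\zeta(8,4,2,2)$. Formula \eqref{Eq:Action} gives $224$ and $-80$. Hence, up to a scalar,
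$$\nu=5\{\sigma_3,\{\sigma_3,\sigma_7\}\}+14\{\sigma_5,\{\sigma_5,\sigma_3\}\}.$$
The same formula gives $\zeta(10,2,1)\cdot\nu=8$. Therefore the element $\zeta(3)\zeta(10,2,1)$ of $\cH_{16}$ is not a linear combination of values with even arguments.
\end{exam}

\section{A lower bound for the dimension}\label{Sec:Lower}

The ideal $\fs$ also gives a lower bound, because its action modulo $(y^2)$ is just concatenation. Call a word even if it is a product of letters $z_k$ with $k$ even. Let $\operatorname{pr}:R\to R$ be the linear map which fixes the even words and kills all other words.

\begin{lem}\label{Lem:Mult}
If $\psi_1,\ldots,\psi_m\in\fs$ are homogeneous of even weight, then
$$\operatorname{pr}\big((\psi_1\cdots\psi_m)\circ1\big)=\operatorname{pr}(\psi_1)\cdots\operatorname{pr}(\psi_m).$$
Here the product on the left is taken in $U$, and the product on the right in $R$.
\end{lem}

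\begin{proof}
For $\psi\in\fs$ we have $\psi\circ f\equiv\psi f$ modulo $(y^2)$. Since $\operatorname{pr}$ kills $(y^2)$, the left side is the projection of the product of the $\psi_i$ in $R$. An even word has the letter $x$ in every odd position. If it is cut into pieces of even length, then each piece begins with $x$ and avoids $y^2$. By Lemma \ref{Lem:Sparse}, such a piece can occur in $\psi_i$ only if it ends with $y$, and then it is an even word.
\end{proof}

\begin{lem}\label{Lem:Lead}
Let $j\geqslant0$, let $\psi=\{\sigma_{n_1},\{\cdots\{\sigma_{n_j},\epsilon\}\cdots\}\}$, and put $k=6+\sum_i(n_i-2)$. Then $\psi$ has depth at least $j+4$, and $(\psi\mid z_kz_2^{j+3})\neq0$.
\end{lem}

\begin{proof}
The statement on the depth is clear. Let $j=0$. The only term of \eqref{Eq:Exceptional} which contains $t_1t_2t_3t_4^5$ is $-t_1f_0(t_2-t_3,t_4-t_3)$. The monomials $X^2Y^5$ and $XY^6$ of $f_0$ contribute $2$ and $6$ to its coefficient. So $\epsilon[1,2,2,2,6]\neq0$, and reversal gives $(\epsilon\mid z_6z_2^3)\neq0$.

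For $j\geqslant1$, write $\psi=\{\sigma_n,\phi\}$ with $n=n_1$. Since $k>n$, formula \eqref{Eq:Action} gives
$$(\sigma_n\circ\phi\mid z_kz_2^{j+3})=(n-1)(\phi\mid z_{k+2-n}z_2^{j+2}),$$
which is nonzero by induction. As $\phi\in\fs$, the element $\phi\circ\sigma_n$ is congruent modulo $(y^2)$ to the product $\phi\sigma_n$ in $R$. Removing the last $n\geqslant3$ letters from $z_kz_2^{j+3}$ leaves a word of depth at most $j+2$, which does not occur in $\phi$. So $(\phi\circ\sigma_n\mid z_kz_2^{j+3})=0$.
\end{proof}

Take $j$ even in Lemma \ref{Lem:Lead}, and order even words lexicographically with $z_2<z_4<\cdots$. Because of the bound on the depth, the largest word in $\operatorname{pr}(\psi)$ is $z_kz_2^{j+3}$. The pairs $(j,k)$ which occur are $(0,6)$ and all pairs of even integers with $j\geqslant2$ and $k\geqslant j+6$. Choose one $\psi$ for each pair. The weights $k+2j+6$ of the chosen elements have the generating series
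$$g(q)=q^{12}+\frac{q^{18}}{(1-q^2)(1-q^6)}.$$

A product of words $z_kz_2^{j+3}$ with $k>2$ determines its factors. So by Lemma \ref{Lem:Mult}, distinct monomials $u$ in the chosen elements give polynomials $\operatorname{pr}(u\circ1)$ with distinct largest words. The forms $\langle\,\cdot\,,u\rangle$ are therefore linearly independent on $\cE$. Finally, $g$ has nonnegative coefficients, its exponents have greatest common divisor $2$, and $g(0.88)>1$. This gives the next result.

\begin{thm}\label{Thm:Lower}
For even $w$, the dimension of $\cE_w$ is at least the coefficient of $q^w$ in $1/(1-g(q))$. In particular, $\dim\cE_w\gg1.13^w$.
\end{thm}

\section{A parity formula and the weights up to fourteen}\label{Sec:Small}

In the last two sections all values, and the series $\Phi$, are taken modulo $\zeta(2)$. Let $\cD_{w,r}\subset\cA_w$ be the span of the values of depth at most $r$. By the shuffle product, it contains the regularized values of depth at most $r$, and the products of total depth at most $r$, of weight $w$. Let $\overline{\cE}_w$ be the image of $\cE_w$ in $\cA_w$. Let $\overline{\cE}_{w,r}$ be the subspace spanned by the values with at most $r$ arguments, all of them even.

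Write
$$\Phi=\sum_{a\geqslant0}F_ax^a,\qquad\Phi^{-1}=\sum_{b\geqslant0}x^b\widetilde F_b,$$
where no word of $F_a$ ends with $x$ and no word of $\widetilde F_b$ begins with $x$. Put
$$\Theta=\sum_{a+b\geqslant1}F_a\,x^{a+b-1}\widetilde F_b.$$
Since $\Phi$ is group-like, the coefficient in $\Phi^{-1}$ of a word of weight $m$ is $(-1)^m$ times $\zeta$ of the reversed word. In particular $\Theta[k_0,\ldots,k_r]\in\cD_{w,r}$, where $w=k_0+\cdots+k_r$.

For real values, the following identity is a consequence of \cite[(2.2)]{Hirose}, which rests on O. Bouillot's theory of multitangent functions \cite{Bouillot}. We need it for motivic values, so we derive it from \eqref{Eq:Special}. Depth reductions were deduced from the associator equations earlier by D. Jarossay \cite{Jarossay}.

\begin{lem}\label{Lem:Parity}
If $k_0,\ldots,k_r$ are even with sum $w$, then
$$\Theta[k_0,\ldots,k_r]=-\sum_{j=0}^{r+1}\zeta(k_0,\ldots,k_{j-1})\zeta(k_r,\ldots,k_j),$$
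where $\zeta$ of the empty index is $1$. Hence $\Theta[k_0,\ldots,k_r]\in\cD_{w,r}\cap\overline{\cE}_{w,r+1}$.
\end{lem}

\begin{proof}
Use $y$ and $y'=x-y$ as free generators, and put $Y=\operatorname{diag}(y,y')$ and $\mathbf 1=(1,1)^T$. There are unique $2\times2$ matrices $A,B$ of series with
$$(\Phi,\Psi)^T=(I+AY)\mathbf 1,\qquad(\Phi^{-1},\Psi^{-1})=\mathbf 1^T(I+YB).$$
Equation \eqref{Eq:Special} becomes $\mathbf 1^TY(A+B+BYA)Y\mathbf 1=0$. Sorting the words by their first and last letters, we get $A+B+BYA=0$. So $I+YB$ is the inverse of the invertible matrix $I+YA$. Multiplying them in the other order gives $A+B+AYB=0$.

Write $\Phi=1+Sx+Ty$ and $\Phi^{-1}=1+x\widetilde S+y\widetilde T$. The first row of $A$ is $(S+T,S)$, and the first column of $B$ is $(\widetilde S+\widetilde T,\widetilde S)^T$. So the upper left entry of the last matrix equation reads
$$\big(S(1+y\widetilde T)+(1+Ty)\widetilde S+Sx\widetilde S\big)+\big(T+\widetilde T+Ty\widetilde T\big)=0.$$
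The first bracket is $\Theta$. The coefficient of $x^{k_0-1}y\cdots yx^{k_r-1}$ in the second bracket is the sum over $j$ in the statement. The last assertion follows from (F3).
\end{proof}

\begin{lem}\label{Lem:Theta2}
Let $k,l\geqslant2$ be even, and let $a,b\geqslant3$ be odd with $a+b=k+l+2$. Then
$$\langle\Theta[k,2,l],\sigma_a\sigma_b\rangle=(a-1)\left(\binom bk+\binom bl-b\,\delta_{k,b-1}-b\,\delta_{l,b-1}\right).$$
\end{lem}

\begin{proof}
Even zeta values vanish in $\cA$, so the definition of $\Theta$ and \eqref{Eq:Shift} give
$$\Theta[k,2,l]=\zeta(z_kz_2x^l)+\zeta(z_lz_2x^k)-kl\,\zeta(k+1)\zeta(l+1).$$
By \eqref{Eq:Action-Poly}, the first term pairs with $\sigma_a\sigma_b$ to the coefficient of $t_0^{k-1}t_1t_2^l$ in
$$(t_0-t_1)^{a-1}\big((t_1-t_2)^{b-1}-(t_0-t_2)^{b-1}\big)+(t_1-t_2)^{a-1}(t_0-t_2)^{b-1}.$$
This coefficient is $(a-1)\big(\binom{b-1}{l}+\binom{b-1}{k-1}-\delta_{l,b-1}\big)$. The second term gives the same expression with $k$ and $l$ exchanged. The third term gives $-(a-1)(b-1)(\delta_{k,b-1}+\delta_{l,b-1})$. The sum of the three is as stated.
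\end{proof}

We now show that $\overline{\cE}_w=\cA_w$ for even $w\leqslant14$. As $\cA_2=\cA_4=0$, we may assume $w\geqslant6$. Let $u\in U$ have weight $w$ and be orthogonal to $\overline{\cE}_w$. We must show that $u=0$. Write
$$u=\sum_b\frac{\gamma_b}{w-b-1}\,\sigma_{w-b}\sigma_b+u',$$
where $b$ runs over the odd integers from $3$ to $w-3$, and $u'$ is a combination of monomials of length four. The part $u'$ is orthogonal to $\cD_{w,2}$. Put $\Gamma_k=\sum_{b\geqslant k+3}\binom bk\gamma_b$. Then
\begin{equation}\label{Eq:System}
\Gamma_k+\Gamma_{w-2-k}=0\qquad(k=0,2,\ldots,w-4).
\end{equation}
For $k\geqslant2$ this follows from Lemmas \ref{Lem:Parity} and \ref{Lem:Theta2}. For $k=0$ it is the equation $\langle\zeta(w-2,2),u\rangle=0$, by \eqref{Eq:Action}.

\emph{Weights $6$, $8$ and $10$.} Here $u'=0$. The system \eqref{Eq:System} is triangular with nonzero diagonal, and so $u=0$.

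\emph{Weight $12$.} The system reads
$$35\gamma_7+210\gamma_9=0,\qquad10\gamma_5+21\gamma_7+36\gamma_9=0,\qquad\sum\gamma_b=0.$$
So $(\gamma_3,\gamma_5,\gamma_7,\gamma_9)$ is proportional to $(-4,9,-6,1)$. This means that $u=\lambda\epsilon+\mu\sigma_3^4$. By the case of weight $6$ we have $\zeta(3)^4\in\overline{\cE}_{12}$, and pairing with it gives $24\mu=0$. Pairing with $\zeta(6,2,2,2)$ then gives $\lambda=0$, by Lemma \ref{Lem:Lead}.

\emph{Weight $14$.} The system reads
\begin{gather*}
84\gamma_9+462\gamma_{11}=0,\qquad35\gamma_7+126\gamma_9+495\gamma_{11}=0,\\
10\gamma_5+21\gamma_7+36\gamma_9+55\gamma_{11}=0,\qquad\sum\gamma_b=0.
\end{gather*}
So $(\gamma_3,\ldots,\gamma_{11})=\lambda(-1252,847,1980,-1925,350)$. By \eqref{Eq:Action},
$$0=\langle\zeta(10,4),u\rangle=11\gamma_3+7\gamma_5+\tfrac{10}3\gamma_7+\gamma_9=-3168\lambda.$$
Hence $u=u'$. Let $\xi\in\cA_8$ pair to $1$ with $\sigma_3\sigma_5$ and to $0$ with $\sigma_5\sigma_3$. The four elements in the left column below lie in $\overline{\cE}_{14}$, the first two by the cases of weights $6$ and $8$. The Leibniz rule and \eqref{Eq:Action} give their pairings:
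$$\begin{array}{c|cccc}
&\sigma_5\sigma_3^3&\sigma_3\sigma_5\sigma_3^2&\sigma_3^2\sigma_5\sigma_3&\sigma_3^3\sigma_5\\\hline
\zeta(3)^3\zeta(5)&6&6&6&6\\
\zeta(3)^2\xi&0&2&4&6\\
\zeta(8,2,2,2)&16&16&16&8\\
\zeta(6,4,2,2)&16&-24&16&8
\end{array}$$
This matrix is invertible, so $u=0$.

Thus $\cH_w=\cE_w+\zeta(2)\cH_{w-2}$ for even $w\leqslant14$. Since $\zeta(2)\cE_{w-2}\subset\cE_w$, induction gives $\cE_w=\cH_w$. Together with Theorem \ref{Thm:Odd}, this settles the motivic form of the second part of Question \ref{Ques}.

\begin{thm}\label{Thm:Small}
Let $w$ be a positive even integer. Then $\cE_w=\cH_w$ if and only if $w\leqslant14$. In particular, $\cZ_w^{\mathrm{ev}}=\cZ_w$ for $w\leqslant14$.
\end{thm}

\section{Bounded depth and period polynomials}\label{Sec:Depth}

Fix an even integer $r\geqslant4$. For even $w$, put
$$\kappa_{w,r}=\dim\cD_{w,r}-\dim\big(\cD_{w,r}\cap\overline{\cE}_{w,r+1}\big).$$
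By the parity theorem (see \cite{Brown2021}) the intersection is all of $\overline{\cE}_{w,r+1}$, but we do not use this. Implied constants may depend on $r$.

\begin{lem}\label{Lem:Defect-Upper}
We have $\kappa_{w,r}=O(w^{r-2})$.
\end{lem}

\begin{proof}
Put $Z(t_1,\ldots,t_n)=\sum\zeta(z_{k_1}\cdots z_{k_n})t_1^{k_1-1}\cdots t_n^{k_n-1}$. By \eqref{Eq:Shift},
$$\Phi^{(n)}=Z(t_0-t_n,\ldots,t_{n-1}-t_n),\qquad(\Phi^{-1})^{(n)}=(-1)^nZ(t_0-t_n,\ldots,t_0-t_1).$$
Therefore $\Theta[k_0,\ldots,k_r]$ is the coefficient of $t_0^{k_0}\cdots t_r^{k_r}$ in
$$W=\sum_{j=0}^r(-1)^{r-j}Z(t_0-t_j,\ldots,t_{j-1}-t_j)\,Z(t_j-t_r,\ldots,t_j-t_{j+1})\prod_{i\neq j}t_i.$$
Write $\partial_i=\partial/\partial t_i$. The factors $Z$ are invariant under simultaneous translation of the variables. So the operator $L_1=(\partial_0+\cdots+\partial_r)^{r+1}$ kills $W$.

Let $\lambda$ be a linear form on $\cD_{w,r}$ which vanishes on $\cD_{w,r}\cap\overline{\cE}_{w,r+1}$. Applying $\lambda$ to the coefficients of degree $w$ of $W$ gives a polynomial $W_\lambda$ over $\Q$. By Lemma \ref{Lem:Parity}, the polynomial $W'=\partial_0\cdots\partial_rW_\lambda$ has no monomial in which all exponents are odd. Equivalently,
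$$\sum_{\eta\in\{\pm1\}^{r+1}}\eta_0\cdots\eta_r\,W'(\eta_0t_0,\ldots,\eta_rt_r)=0.$$
The term indexed by $\eta$ is killed by $(\sum_i\eta_i\partial_i)^{r+1}$. The two terms with constant $\eta$ are both equal to $W'$, because $W'$ has degree $w-r-1$ and $w$ is even. Hence $W_\lambda$ is also killed by
$$L_2=\partial_0\cdots\partial_r\prod_{\eta\text{ nonconstant}}(\eta_0\partial_0+\cdots+\eta_r\partial_r)^{r+1}.$$

The polynomials of degree $w$ killed by $L_1$ and $L_2$ form the dual of the degree $w$ part of $\Q[\partial_0,\ldots,\partial_r]/(L_1,L_2)$. Since $L_1$ and $L_2$ are coprime, this ring has Krull dimension $r-1$. So the $W_\lambda$ span a space of dimension $O(w^{r-2})$.

Finally, $W|_{t_r=0}=t_0\cdots t_{r-1}Z(t_0,\ldots,t_{r-1})$. If $W_\lambda=0$, then $\lambda$ vanishes on all values of depth exactly $r$, and it is determined by its restriction to $\cD_{w,r-1}$. That space has $O(w^{r-2})$ generators.
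\end{proof}

The matching lower bound comes from cusp forms. For even $k\geqslant4$, let $\mathcal W_k^-$ be the space of homogeneous polynomials $M\in\Q[X,Y]$ of degree $k-2$ which are symmetric, are odd in each variable, and satisfy
\begin{equation}\label{Eq:Period}
M(a,b)+M(b,c)+M(c,a)=0\qquad(a+b+c=0).
\end{equation}
These are the odd period polynomials. By the Eichler--Shimura theorem \cite{Kohnen-Zagier}, $\dim\mathcal W_k^-$ is the dimension of the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$, which is $k/12+O(1)$. Odd period polynomials also appear in the work of D. Ma and K. Tasaka \cite{Ma-Tasaka} on triple zeta values of even weight.

We use A. B. Goncharov's theorem on depth three (\cite{Goncharov}; see also \cite[Theorem 2.6]{Baumard-Schneps}). Let $N(t_0,t_1,t_2,t_3)$ be a homogeneous translation invariant polynomial, and put $s_i=t_{i-1}-t_i$ with indices modulo $4$. Suppose that the equation
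\begin{equation}\label{Eq:LDS}
f(a,b,c)+f(b,a,c)+f(b,c,a)=0
\end{equation}
holds for $N$ as a function of $(s_1,s_2,s_3)$, and also for $N$ as a function of $(t_0,t_1,t_2)$ with $t_3$ fixed. The theorem says that then $N=\psi^{(3)}$ for a linear combination $\psi$ of triple brackets of the $\sigma_n$.

\begin{lem}\label{Lem:Cusp}
There is a linear map $M\mapsto\nu_M$ from $\mathcal W_k^-$ to the elements of $\fg$ of weight $k+1$ and depth at least $3$, such that
\begin{itemize}
\item[(1)] $\nu_M^{(3)}(t_0,t_1,0,0)=3M(t_0,t_1)$;
\item[(2)] $\nu_M[\bk]=0$ whenever $\bk$ has at most five entries, all of them even.
\end{itemize}
\end{lem}

\begin{proof}
Put
$$N=\sum_{i\bmod 4}M(s_i,s_{i+1})-2M(s_0,s_2)-2M(s_1,s_3).$$
In both instances of \eqref{Eq:LDS} there is a fourth variable which stays fixed, namely $s_0$ or $t_3$. The three terms correspond to the three ways of placing four variables on an unoriented cycle.

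For the variables $s_i$, each pair is adjacent on two of the cycles and opposite on the third. So the sum is zero.

For the variables $t_i$, the terms $M(s_i,s_{i+1})$ produce $M(t_a-t_b,t_b-t_c)$ exactly once for each unoriented path $a,b,c$. The three paths on a given set of three indices cancel by \eqref{Eq:Period}. The remaining terms are $-2$ times
\begin{align*}
&M(t_3-t_0,t_1-t_2)+M(t_0-t_1,t_2-t_3)+M(t_3-t_1,t_0-t_2)\\
&\quad+M(t_1-t_0,t_2-t_3)+M(t_3-t_1,t_2-t_0)+M(t_1-t_2,t_0-t_3),
\end{align*}
and these cancel in pairs. So we can choose $\nu_M$, linearly in $M$, with $\nu_M^{(3)}=N$.

If $t_2=t_3=0$, then $s_3=0$, and \eqref{Eq:Period} gives $N=-3M(s_0,s_2)=3M(t_0,t_1)$. This is (1).

Each $M(s_i,s_{i+1})$ omits one of the variables $t_j$. Every monomial of $M(s_i,s_{i+2})$ has odd total degree in $t_{i-1},t_i$. So $N$ has no monomial with four odd exponents. This proves (2) for at most four entries, and Lemma \ref{Lem:Cyclic}(3) gives it for five.
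\end{proof}

Let $k$ vary, let $M$ run over a basis of $\mathcal W_k^-$, and consider the elements
$$u=\nu_M\sigma_{n_1}\cdots\sigma_{n_{r-3}},\qquad n_1\leqslant\cdots\leqslant n_{r-3},\quad k+1+n_1+\cdots+n_{r-3}=w.$$
By Lemmas \ref{Lem:Insert} and \ref{Lem:Cusp}(2), every even word in $u\circ1$ has depth at least $5+(r-3)$. So $u$ is orthogonal to $\overline{\cE}_{w,r+1}$.

These elements are linearly independent as forms on $\cD_{w,r}$. To see this, pair $u$ with $\xi\,\zeta(m_1)\cdots\zeta(m_{r-3})$, where $\xi$ has depth three and $3\leqslant m_1\leqslant\cdots\leqslant m_{r-3}$ are odd. In the Leibniz rule, each factor $\zeta(m_i)$ must receive exactly one factor of $u$, namely $\sigma_{m_i}$. So the pairing is a positive multiple of $\langle\xi,\nu_M\rangle$ if $m_i=n_i$ for all $i$, and is zero otherwise. Independence now follows from Lemma \ref{Lem:Cusp}(1).

For large $w$ there are $\gg w$ even integers $k$ between $w/4$ and $w/2$. Each allows $\gg w$ choices of $M$ and $\gg w^{r-4}$ choices of the $n_i$. Hence $\kappa_{w,r}\gg w^{r-2}$.

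The same pairing argument shows that the distinct products of $r$ odd zeta values are linearly independent, so $\dim\cD_{w,r}\gg w^{r-1}$. Also $\cD_{w,r}$ has $O(w^{r-1})$ generators. With Lemma \ref{Lem:Defect-Upper} we reach our last theorem.

\begin{thm}\label{Thm:Depth}
Let $r\geqslant4$ be even. As $w\to\infty$ through even integers,
$$\dim\cD_{w,r}\asymp w^{r-1}\qquad\text{and}\qquad\kappa_{w,r}\asymp w^{r-2}.$$
In particular, modulo $\pi^2\cZ_{w-2}$ and the values with even arguments of depth at most $r+1$, the real multiple zeta values of weight $w$ and depth at most $r$ span a space of dimension $O(w^{r-2})$.
\end{thm}

\begin{exam}
The space $\mathcal W_{12}^-$ is spanned by the odd period polynomial of $\Delta$,
$$M=4X^9Y-25X^7Y^3+42X^5Y^5-25X^3Y^7+4XY^9.$$
Since $\nu_M[2,2,4,6]=0$, the element $\nu_M$ is proportional to the element $\nu$ of Section \ref{Sec:Upper}. Pairing with $\zeta(10,2,1)$ gives $\nu=\frac23\nu_M$. Thus the first failure of spanning, in weight $16$, is caused by $\Delta$.
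\end{exam}

\begin{thebibliography}{99}

\bibitem{Baumard-Schneps} S. Baumard and L. Schneps, On the derivation representation of the fundamental Lie algebra of mixed elliptic motives, \emph{Ann. Math. Qu\'ebec} \textbf{41} (2017); arXiv:1510.05549.

\bibitem{Bouillot} O. Bouillot, The algebra of multitangent functions, \emph{J. Algebra} \textbf{410} (2014), 148--238.

\bibitem{Brown2012} F. Brown, Mixed Tate motives over $\mathbb Z$, \emph{Ann. of Math.} \textbf{175} (2012), 949--976.

\bibitem{Brown2021} F. Brown, Depth-graded motivic multiple zeta values, \emph{Compos. Math.} \textbf{157} (2021), 529--572.

\bibitem{Deligne-Goncharov} P. Deligne and A. B. Goncharov, Groupes fondamentaux motiviques de Tate mixte, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{38} (2005), 1--56.

\bibitem{Drinfeld} V. G. Drinfeld, On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$, \emph{Leningrad Math. J.} \textbf{2} (1991), 829--860.

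\bibitem{Gangl-Kaneko-Zagier} H. Gangl, M. Kaneko and D. Zagier, Double zeta values and modular forms, in \emph{Automorphic Forms and Zeta Functions}, World Scientific, 2006, 71--106.

\bibitem{Goncharov} A. B. Goncharov, The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$, \emph{Duke Math. J.} \textbf{110} (2001), 397--487.

\bibitem{Guo-Lei-Zhao} L. Guo, P. Lei and J. Zhao, Families of weighted sum formulas for multiple zeta values, \emph{Int. J. Number Theory} \textbf{11} (2015), 997--1025.

\bibitem{Hirose} M. Hirose, An explicit parity theorem for multiple zeta values via multitangent functions, arXiv:2403.14604.

\bibitem{HMSW} M. Hirose, T. Maesaka, S. Seki and T. Watanabe, The $\mathbb Z$-module of multiple zeta values is generated by ones for indices without ones, arXiv:2505.07221.

\bibitem{Hoffman2017} M. E. Hoffman, On multiple zeta values of even arguments, \emph{Int. J. Number Theory} \textbf{13} (2017), 705--716.

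\bibitem{Jarossay} D. Jarossay, Depth reductions for associators, \emph{J. Number Theory} \textbf{217} (2020), 163--192.

\bibitem{Kohnen-Zagier} W. Kohnen and D. Zagier, Modular forms with rational periods, in \emph{Modular Forms (Durham, 1983)}, Horwood, 1984, 197--249.

\bibitem{Li-Qin} Z. Li and C. Qin, Weighted sum formulas of multiple zeta values with even arguments, arXiv preprint, December 2016.

\bibitem{Machide} T. Machide, Generators for vector spaces spanned by double zeta values with even weight, arXiv:0802.1565.

\bibitem{Ma-Tasaka} D. Ma and K. Tasaka, Relationships between multiple zeta values of depths 2 and 3 and period polynomials, arXiv:1707.08178.

\bibitem{Reutenauer} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Souderes} I. Soud\`eres, Motivic double shuffle, \emph{Int. J. Number Theory} \textbf{6} (2010), 339--370.

\bibitem{Terasoma} T. Terasoma, Mixed Tate motives and multiple zeta values, \emph{Invent. Math.} \textbf{149} (2002), 339--369.

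\end{thebibliography}

\end{document}
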